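\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ana}{\boldsymbol{\Sigma}^1_1}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title{On the Topological Complexity of Infinitary Rational Relations\\
Recognized by the Smallest Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that a B\"uchi transducer with one state and four transitions
can recognize a $\ana$-complete relation, while three transitions only give
Borel sets. We also show that two states suffice to obtain the Wadge degree of
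every effective analytic set. One state does not suffice: the supremum of the
Borel ranks is then exactly $\delta^1_2$, instead of $\gamma^1_2$.
\end{abstract}

\section{Introduction}

Infinitary rational relations, studied by Gire and Nivat \cite{gn}, are the sets
of pairs of infinite words recognized by B\"uchi transducers. They are all
effective analytic sets \cite{sta}, and Simonnet asked whether they can fail to
be Borel \cite{sim}. Finkel answered this question in \cite{f03} with a
$\ana$-complete relation, recognized by a transducer with $9$ states and $52$
transitions. He also observed that such a relation can be taken of the form
$S^\om$, where $S$ is a rational relation over finite words.

Finkel later proved that infinitary rational relations have the same Borel and
Wadge hierarchies as effective analytic sets \cite{f06,f08}. By a theorem of
Kechris, Marker and Sami \cite{kms}, the supremum of their Borel ranks is
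therefore an ordinal $\gamma^1_2$ strictly greater than $\delta^1_2$, the first
non $\Delta^1_2$ ordinal. These seem to be the strongest results known. Their
proofs simulate an arbitrary counter automaton in the finite control, and give no
bound on the number of states.

We determine here how small the transducer can be, for both theorems. All our
examples use binary alphabets and have only accepting states.
\begin{itemize}
\item There are two finite words $u,v$ such that the relation ``$\beta$ is
obtained from $\alpha$ by erasing some occurrences of $u$ and $v$'' is
$\ana$-complete. It is recognized with one state and four transitions, and no
transducer with fewer transitions recognizes a non Borel relation.
\item Every effective analytic set, Borel or not, is Wadge equivalent to a
relation recognized with at most two states.
\item The Borel ranks of the Borel relations recognized with one state have
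supremum $\delta^1_2$. So the number two is optimal in the preceding statement.
\end{itemize}

Sections 2 and 3 contain the definitions and the classical results that we need.
The three statements above are proved in Sections 4, 5 and 6 respectively.

\section{Infinitary rational relations}

We write $\Si^\star$ and $\Si^\om$ for the sets of finite words and of
$\om$-words over a finite alphabet $\Si$. The empty word is $\la$, and
$\sigma[n]$ is the prefix of length $n$ of $\sigma$. Pairs of words are
concatenated componentwise. If $z=s\,z'$, where $s$ is a pair of finite words,
then $s$ is a \emph{prefix} of $z$ with \emph{remainder} $z'$.

\begin{dfntn}
A B\"uchi transducer consists of a finite set $K$ of states, an initial state, a
set of accepting states, and a finite set
$\Delta\subseteq K\times\Si^\star\times\Ga^\star\times K$ of transitions. It
recognizes the set of pairs $(\alpha,\beta)\in\Si^\om\times\Ga^\om$ that label an
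infinite path which starts in the initial state and visits accepting states
infinitely often. Such a set is an infinitary rational relation.
\end{dfntn}

\begin{rmrk}
As in \cite{f03}, both words must be infinite. For
$S\subseteq\Si^\star\times\Ga^\star$, let $S^\om$ be the set of infinite products
of elements of $S$ whose two components are infinite. The relations recognized
with one state are exactly the sets $S^\om$ with $S$ finite.
\end{rmrk}

We use two elementary facts. The section of an infinitary rational relation at an
ultimately periodic word is $\om$-regular, hence Borel. If two finite words do
not commute, then an $\om$-word has at most one factorization over them
\cite{ck}.

\section{Borel and analytic sets}

The spaces $\Si^\om$ and $\Si^\om\times\Ga^\om$ carry the Cantor topology. We put
$2^\om=\{0,1\}^\om$ and $X=2^\om\times 2^\om$. We refer to \cite{kec,mos} for the
Borel classes, the class $\ana$ of analytic sets, and the effective (lightface)
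classes. The \emph{rank} of a Borel set is the least $\xi$ such that it belongs
to $\boldsymbol{\Si}^0_\xi\cup\boldsymbol{\Pi}^0_\xi$. We write $A\leq_W B$ if
$A=f^{-1}(B)$ for a continuous map $f$, and $A\equiv_W B$ if $A\leq_W B\leq_W A$.
An analytic set is $\ana$-\emph{complete} if all analytic sets reduce to it; it
is then not Borel. The set of trees on $\om$ with an infinite branch is
$\ana$-complete. By the Lusin--Souslin theorem, an injective continuous image of
a Borel set is Borel.

Call a set \emph{simple} if it is a finite Boolean combination of open sets. For
$n\geq0$ and $\epsilon\in\{0,1\}$, let $D(n,\epsilon)$ be the class of sets whose
characteristic function is the limit of guesses made from finite prefixes, with
first guess $\epsilon$ and at most $n$ changes. Let $A(n,\epsilon)$ be the set of
$\alpha\in2^\om$ such that $\epsilon+\min(n,\text{number of $1$'s in }\alpha)$ is
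odd. Let $\WO$ be the set of codes of well-orderings of $\om$, let $|w|$ be the
order type of $w\in\WO$, and let $\WO_{\leq\gamma}=\{w\in\WO:|w|\leq\gamma\}$.
This last set is Borel for countable $\gamma$. We need the following results.

\begin{enumerate}
\item[(F1)] $A(n,\epsilon)$ is complete for $D(n,\epsilon)$. Every simple set is
Wadge equivalent to some $A(n,\epsilon)$ or to some join
$0A(n,0)\cup1A(n,1)$ \cite{wad,dup}.
\item[(F2)] Every simple set reduces to every analytic set which is not simple.
For a Borel target this follows from Wadge's lemma. Otherwise it follows from
Hurewicz's theorem, by which all $\boldsymbol{\Pi}^0_2$ sets reduce to any
analytic set that is not $\boldsymbol{\Si}^0_2$ \cite[21.14, 21.18]{kec}.
\item[(F3)] The ranks in an analytic set of well-founded trees have a countable
bound. The order types in a $\Si^1_1(w)$ subset of $\WO$ are bounded by an
ordinal recursive in $w$. The Borel ranks of the $\Delta^1_1(w)$ sets are the non
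null ordinals recursive in $w$ \cite{kec,mos}.
\item[(F4)] Every non empty $\Pi^1_1$ set has a $\Delta^1_2$ element \cite{mos}.
An ordinal recursive in a $\Delta^1_2$ real is smaller than $\delta^1_2$. The
ordinal $\delta^1_2$ is the supremum of the ordinals which are $\Si_1$-definable
without parameters in the constructible universe $\LL$ \cite{bar,csw}.
\end{enumerate}

\section{A $\ana$-complete relation with four transitions}

Consider the following binary words, the last of which has length $23$:
\[
u=0010,\qquad x=0100\,uu,\qquad y=u\,00001,\qquad v=x\,11\,y .
\]

\begin{thrm}\label{four}
Let $S=\{(0,0),(1,1),(u,\la),(v,\la)\}$. The relation $S^\om$ is
$\ana$-complete. There is even a recursive word $\beta$ such that
$\{\alpha:(\alpha,\beta)\in S^\om\}$ is $\ana$-complete.
\end{thrm}

A pair $(\alpha,\beta)\in X$ is in $S^\om$ iff $\beta$ results from $\alpha$ by
erasing pairwise disjoint occurrences of $u$ and $v$. We first show that such
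erasures can express an additive condition on sequences of integers. Put
\[
A=u0uu,\qquad B=0u,\qquad \langle n\rangle=11\,(A\,11)^{n-1}\quad(n\geq1).
\]
For sequences $a=(a_j)_{j\geq1}$ and $b=(b_k)_{k\geq1}$ of positive integers, put
\[
\alpha_a=u\,v^{a_1}u\,v^{a_2}u\,v^{a_3}\cdots,\qquad
\beta_b=u\,\langle b_1\rangle B\langle b_2\rangle B\langle b_3\rangle\cdots .
\]

\begin{lmm}\label{sums}
$(\alpha_a,\beta_b)\in S^\om$ iff there are non empty finite sets
$J_1,J_2,\ldots$ of positive integers such that, for all $k\geq1$,
\[
\sum_{j\in J_k}a_j=b_k\qquad\text{and}\qquad\min J_{k+1}=1+\max J_k .
\]
\end{lmm}

\begin{proof}
Let $E(w)$ be the set of words obtained from $w$ by erasing disjoint occurrences
of $u$. Put $U_1=\{\la,u\}$ and $U_2=\{\la,u,uu\}$. Each letter $1$ lies in at
most one occurrence of $u$, and inspection gives
\begin{align*}
E(y)&=U_1\{00001\}, & E(yu)&=U_1\{00001u,\ 00001,\ 0u\},\\
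E(x)&=\{0100\}U_2, & E(ux)&=\{u0100,\ 0100,\ u\}U_2,\\
E(yx)&=U_1\{000010100,\ u0\}U_2, &&
\end{align*}
\[
E(yux)=U_1\{0000100100100,\ 000100100,\ 000010100,\ 000010010,\ 0u\}U_2 .
\]
All these words begin with $0$, contain a $1$, and avoid $11$. Those coming from
$x$, $ux$, $yx$ or $yux$ end with $0$. Let $y'\in\{y,yu\}$ and $x'\in\{x,ux\}$.
We claim the following.
\begin{enumerate}
\item[(1)] $u\in u^\star E(x')$ iff $x'=ux$.
\item[(2)] $B$ belongs to $E(yux)$, but not to $E(yx)$ or to
$E(y')u^\star E(x')$.
\item[(3)] $A$ belongs to $E(yx)$ and to $E(yux)$. Moreover
$A\in E(y')u^\star E(x')$ iff $y'=yu$ and $x'=ux$.
\end{enumerate}
Claim (1) is immediate. For (2), note that $B$ contains a single $1$, and that
the only such word in $E(yx)$ is $u0\neq B$. For (3), the three memberships come
from
\[
A=(u0)(uu)=u\,(0u)\,u=(u0u)(u).
\]
No word of $E(y)$ is a prefix of $A=0010000100010$. The only suffix of $A$ in
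$E(x)$ is $x$, and the corresponding prefix $0$ contains no $1$. This proves (3).

Call the factor $v^{a_j}$ of $\alpha_a$ the $j$th \emph{group}, and call the
factor $11$ of each $v$ its \emph{core}. The cores are the only occurrences of
$11$ in $\alpha_a$. Hence $v$ occurs only where it is displayed. No occurrence of
$u$ meets a core. So in an erasure each $v$ is either erased as a whole, or
\emph{kept}, which means that its core survives.

Consider what remains between two successive surviving cores. If no $v$ is erased
between them, it is a word of $E(yx)$ when they are in the same group, and a word
of $E(yux)$ otherwise. If some $v$ is erased between them, it is a word of
$E(y')u^\star E(x')$. Here $y'=yu$ iff the first of the two kept $v$'s ends its
group, and $x'=ux$ iff the second one begins its group. Likewise a word of
$u^\star E(x')$ remains before the first surviving core. Erasing creates no new
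occurrence of $11$.

Suppose that the result is $\beta_b$. Its occurrences of $11$ are then the
surviving cores. By (1), (2) and (3), each group is entirely kept or entirely
erased. By (2), a factor $B$ can only join two consecutive groups. The sets $J_k$
of groups whose cores make up $\langle b_k\rangle$ are therefore as required.

Conversely, given the sets $J_k$, keep exactly the groups in their union. By (1)
we can leave $u$ before the first core. By (2) we can leave $B$ between $J_k$ and
$J_{k+1}$. By (3) we can leave $A$ between any other two successive surviving
cores. The result is $\beta_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $W$ be a non empty set of non empty words over $\{3,4\}$, and let
$w_1,w_2,\ldots$ list each element of $W$ infinitely often. For
$z\in\{3,4\}^\om$, consider the sequences of integers
\[
a=2\,w_1\,2\,w_2\,2\,w_3\cdots,\qquad b=2\,z .
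\]
Let us examine the sets $J_k$ of Lemma \ref{sums}. The set $J_1$ consists of the
index of the $2$ preceding some $w_i$. Since all $b_k\leq4$, the following sets
are the singletons given by the letters of $w_i$. The next set contains the index
of the $2$ following $w_i$. As $z$ contains no $2$, this set consists of the
indices of this $2$ and of an arbitrary later $2$, and its sum is $4$. The process
then starts again. Hence
\[
(\alpha_a,\beta_b)\in S^\om\iff z\in(W4)^\om .
\]

It remains to code trees by sets $W$; compare \cite{lec}, where membership in an
$\om$-power is studied with the language as a parameter. Fix
$z=3\,4\,3^2\,4\,3^3\,4\cdots$, where exponents denote repetition. Number the
nodes of $\om^{<\om}$ so that the root has number $0$ and each node has a smaller
number than its children. Let $T$ be a tree on $\om$. To the node number $j>0$,
whose parent has number $i$, associate the word
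\[
3^{i+1}\,4\,3^{i+2}\,4\cdots4\,3^{j}
\]
if this node is in $T$, and the word $4$ otherwise. Let $W$ be the set of these
words, listed along a fixed sequence in which every non root node occurs
infinitely often. Then $\alpha_a$ depends continuously on $T$, and $\beta_b$ is a
fixed recursive word.

Let $z_i$ be the suffix of $z$ which begins with the whole block $3^{i+1}$. The
prefixes of $z_i$ in $W4$ correspond to the children $j$ of $i$ in $T$, and the
child $j$ leaves the remainder $z_j$. Thus $z=z_0$ is in $(W4)^\om$ iff $T$ has
an infinite branch. Since $S^\om$ and its sections are analytic, the theorem
follows.
\end{proof}

\begin{prpstn}\label{three}
A B\"uchi transducer with at most three transitions recognizes a Borel relation,
whatever its number of states.
\end{prpstn}

\begin{proof}
Let $R$ be the relation, and let $Y$ be the set of pairs neither of whose
components is ultimately periodic. The set $R\setminus Y$ is a countable union of
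$\om$-regular sections. So it suffices to show that $R\cap Y$ is Borel.

Suppose first that the transitions are three loops on the same state. We may
assume that $R=S^\om$ with $|S|\leq3$ and $(\la,\la)\notin S$. If two elements of
$S$ have an empty second component, then the second word of every pair in $R$ is
periodic, so $R\cap Y=\emptyset$. The same holds for first components. Otherwise,
let $C$ be the set of pairs $z$ for which there is an infinite sequence of
elements of $S$ whose partial products are all prefixes of $z$. This set is
closed, by compactness. If the product of such a sequence has a finite component,
then the sequence is eventually constant, and $z\notin Y$. Hence
$R\cap Y=C\cap Y$.

In all other cases, the transitions used infinitely often by a path form a
strongly connected graph with at most three edges, other than three loops. So the
path consists of a finite path followed by an infinite product of at most two
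fixed cycles. If the input labels of these cycles commute, the pair is not in
$Y$. If they do not commute, the input word determines the sequence of cycles.
For a fixed finite path and fixed cycles, the recognized pairs then form an
injective continuous image of a Borel subset of $2^\om$. There are countably many
choices, so $R\cap Y$ is Borel.
\end{proof}

\section{Wadge degrees with two states}

\begin{thrm}\label{two}
Every effective analytic set is Wadge equivalent to a subset of $X$ recognized by
a B\"uchi transducer with at most two states, all accepting.
\end{thrm}

From \cite{f06,f08} we take the idea of accepting the pairs which are not correct
codes, by guessing an error. Here errors must be found without any acceptance
condition, and the states must then be eliminated. We represent states by
positions in the input, in the spirit of the coding of transition systems by
$\om$-powers in \cite{fl07}.

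\subsection*{Elimination of states}

\begin{dfntn}
A \emph{letter automaton} has an alphabet $\Si=\{1,\ldots,r\}$, a set of states
$Q=\{1,\ldots,k\}$ partitioned into $Q_1$ and $Q_2$, and transitions $(q,a,q')$
with $a\in\Si$. In a state of $Q_i$ it reads the next letter of tape $i$. We
denote by $R_q$ the set of pairs in $\Si^\om\times\Si^\om$ which are read entirely
by some computation starting in $q$.
\end{dfntn}

Fix a letter automaton. Code a letter $a$ by the \emph{block}
\[
e(a)=0^{k+a}\,1\,0^{r+1-a}\,11 ,
\]
of length $N=k+r+4$, and extend $e$ to $\om$-words. For $0\leq q\leq k$, let
$e_q(a)$ be $e(a)$ without its first $q$ letters. These words contain $11$ only as
a suffix, so they form a prefix code.

For $q\in Q_i$, let $C_q(\alpha,\beta)$ be the pair $(e(\alpha),e(\beta))$ with the
first $q$ letters of its $i$th component removed. The map $C_q$ is continuous and
injective. Let $K_q$ be its range, and let $K=\bigcup_qK_q$, a compact set. A pair
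$z\in X$ is \emph{regular of type} $q$ if its components have the same prefixes of
length $2N$ as those of some element of $K_q$. The type is determined by the first
$N$ letters of the two components. A pair which is not regular is \emph{free}.

Let $S$ be the finite set consisting of the following pairs.
\begin{itemize}
\item For each transition $(q,a,q')$, the product $d(q,a,q')=d'd''$. Here $d'$ is
$(e_q(a),\la)$ if $q\in Q_1$ and $(\la,e_q(a))$ if $q\in Q_2$. Similarly $d''$ is
$(0^{q'},\la)$ if $q'\in Q_1$ and $(\la,0^{q'})$ if $q'\in Q_2$.
\item All prefixes $(w,w')$ of free pairs with $|w|,|w'|\in\{2N,2N+1\}$.
\end{itemize}

\begin{lmm}\label{elim}
\begin{enumerate}
\item[(a)] For every $n$, every $z\in X$ has a prefix $(w,w')$ with
$|w|,|w'|\in\{n,n+1\}$ whose remainder is free. All free pairs are in $S^\om$.
\item[(b)] Let $z$ be regular of type $q\in Q_i$, and let its $i$th component begin
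with $e_q(a)$. The prefixes of $z$ in $S$ are the pairs $d(q,a,q')$. The remainder
after $d(q,a,q')$ is free or regular of type $q'$.
\item[(c)] $S^\om=O\cup\bigcup_qC_q(R_q)$, where $O$ is open and disjoint from $K$.
\end{enumerate}
\end{lmm}

\begin{proof}
(a) One component of any regular pair begins with a whole block. Blocks cannot
begin at two consecutive positions of a word. So we can choose the two lengths in
such a way that neither component of the remainder begins with a block. Iterating
this with $n=2N$ factorizes every free pair over $S$.

(b) No pair of the second kind is a prefix of $z$. The other component of $z$
begins with a whole block, so the first assertion follows from the prefix code
property. After $d(q,a,q')$, one component of the remainder begins with a word
$e_{q'}(b)$ and the other with a whole block, because these words lie within the
first $2N$ letters of $z$. This gives the second assertion.

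(c) Let $O$ be the set of pairs $s\,z'$ with $s\in S^\star$ and $z'$ free. It is
open, and it is contained in $S^\om$ by (a). For $q\in Q_1$ we have
\[
C_q(a\alpha,\beta)=d(q,a,q')\,C_{q'}(\alpha,\beta),
\]
and symmetrically for $q\in Q_2$. Together with (b), this shows that
$O\cap K=\emptyset$ and that $C_q(R_q)\subseteq S^\om$.

Finally let $z\in S^\om\setminus O$. All remainders in a factorization of $z$ are
regular. By (b), the factors come from consecutive transitions, starting in the
type $q$ of $z$. Both components of $z$ are infinite, so this computation reads two
infinite words $\alpha,\beta$. The displayed identity gives $z=C_q(\alpha,\beta)$.
\end{proof}

\subsection*{A letter automaton searching for infinite paths}

An \emph{effective family of graphs} is given by a recursive predicate $P$. For
$\sigma\in2^\om$, the directed graph $G_\sigma$ on $\om$ has an edge $(s,t)$ iff
$P(\sigma[n],s,t)$ holds for some $n$. Let $L_t$ be the set of $\sigma$ such that
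$G_\sigma$ has an infinite path starting at $t$. By the tree representation, every
effective analytic subset of $2^\om$ is the set $L_0$ of such a family.

Fix a family. We use a one-tape Turing machine whose configurations are written as
words in the usual way. Its successor relation $c\vdash c'$ is recognized by a
finite automaton reading $c$ and $c'$ synchronously, and it changes lengths by at
most one. The machine is designed as follows.
\begin{itemize}
\item For each $\tau\in\{0,1\}^\star$ there is a \emph{start configuration},
consisting of a special state followed by $\tau$. It has two successors. Every
other word has at most one successor.
\item From the start configuration of $\tau$ the machine chooses a bit $i$. It
then \emph{displays} all $(s,t)$ with $s,t\leq|\tau|$ such that $P(\tau',s,t)$ holds
for some prefix $\tau'$ of $\tau$. The next start configuration that it reaches is
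that of $\tau i$.
\item To display $(s,t)$ is to pass through three consecutive configurations
$p_j\,0^s\,1\,0^t\,1\,w$, $j=1,2,3$. We call $t$ the \emph{target} of the third one.
\item The initial configuration is $c_0=p_3\,1\,1$, with target $0$. It leads in at
least two steps to the start configuration of $\la$. The states $p_1,p_3$ occur
only in displays and in $c_0$.
\end{itemize}

Let $c_0\vdash c_1\vdash\cdots$ be the computation in which the chosen bits form
$\sigma$. The configurations $c_0,c_1,c_2$ do not depend on $\sigma$. The displayed
pairs are the edges of $G_\sigma$, and each is displayed infinitely often. The
$c_n$ are pairwise distinct, because a configuration which is not a start
configuration determines the next start configuration and its distance to it. Put
\[
h_n(\sigma)=c_n\#c_{n+1}\#c_{n+2}\#\cdots .
\]
Each map $h_n$ is continuous and injective.

In an arbitrary word, the symbols $\#$ delimit \emph{cells}, numbered from $0$. We
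use four deterministic tests, each starting at the beginning of a cell on both
tapes.
\begin{itemize}
\item \emph{Equality} reads one cell on each tape, and succeeds if they are equal.
\item \emph{Link} reads one cell on each tape. It succeeds if the cell on tape~1
has the form $p_1\,0^s\,1\,0^t\,1\,w$ and the cell on tape~2 has the form
$p_3\,0^{s'}\,1\,0^s\,1\,w'$.
\item \emph{Difference} reads the tapes synchronously. It succeeds at the first
mismatch, and fails if it reads $\#$ on both tapes before any mismatch.
\item \emph{Fault} reads the tapes synchronously. It succeeds as soon as it is
excluded that they begin with $c\#$ and $c'\#$ for some $c\vdash c'$. It fails as
soon as this is confirmed.
\end{itemize}
A test which fails blocks the computation. All four tests terminate if both tapes
contain a further $\#$, and the last two terminate if one tape does.

Our letter automaton $\mathcal A$ has a main state $m\in Q_1$. From $m$ it chooses
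one of two procedures.
\begin{itemize}
\item A \emph{move}: skip one or more cells of tape~1; perform Link; skip zero or
more cells of tape~2; perform Equality; return to $m$.
\item A \emph{check}: skip one or more cells of tape~1; skip zero or more cells of
tape~2; perform Equality. Then either perform Difference, or skip one cell of
tape~2 and perform Fault. After a successful check, read arbitrary letters
alternately on the two tapes forever.
\end{itemize}
A skip which never ends reads only one tape, so it does not lead to acceptance.

\begin{lmm}\label{search}
\begin{enumerate}
\item[(a)] $(h_n(\sigma),h_n(\sigma))\in R_m$ iff $c_n$ has a target $t$ and
$\sigma\in L_t$.
\item[(b)] If $\alpha$ and $\beta$ both begin with $c_0\#c_1\#c_2\#$, and
$(\alpha,\beta)$ is not of the form $(h_0(\sigma),h_0(\sigma))$, then
$(\alpha,\beta)\in R_m$.
\item[(c)] If all the sets $L_t$ are Borel, then all the sets $R_q$ are Borel.
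\end{enumerate}
\end{lmm}

\begin{proof}
(a) Since the $c_i$ are distinct, Equality succeeds only when the two heads read
the same $c_i$. Hence no check succeeds, and the pair is accepted iff infinitely
many successive moves are possible. A move from $c_n$ requires $c_n$ to have a
target $s$. It finds a later display $c_i,c_{i+1},c_{i+2}$ of an edge $(s,t)$,
applies Equality to $c_{i+1}$, and leaves both heads in front of $c_{i+2}$, whose
target is $t$. Every edge leaving $s$ can be used in this way. So infinite
sequences of moves correspond to infinite paths from $s$.

(b) Suppose that no check succeeds. Assume that both words begin with
$c_0\#\cdots c_n\#$, where $n\geq2$ and $c_0\vdash\cdots\vdash c_n$. The check which
applies Equality to the cells $n-1$ and then uses Fault shows that $\beta$
continues with $c_{n+1}\#$, for some successor $c_{n+1}$ of $c_n$. The check which
applies Equality to the cells $n$ and then uses Difference shows that $\alpha$
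continues in the same way. By induction $\alpha=\beta=h_0(\sigma)$ for some
$\sigma$.

(c) The pairs on which some check can succeed form an open subset of $R_m$. The
pairs accepted by a computation which ends inside a test form a Borel set, since
the tests are deterministic and have countably many possible starting positions.

Consider any other pair $(\alpha,\beta)\in R_m$. It admits infinitely many moves
and no successful check. Write $\alpha_i,\beta_j$ for its cells. The first move
gives $\alpha_i=\beta_j$ for some $i\geq1$ and $j\geq0$. As Difference never
succeeds, $\alpha_{i+l}=\beta_{j+l}$ for all $l\geq0$. As Fault never succeeds,
$\alpha_{i+l+1}\vdash\beta_{j+l+2}=\alpha_{i+l+2}$ for all $l\geq0$. So $\alpha$ and
$\beta$ have a common suffix which is a computation of the machine.

If this computation contains no start configuration, it is determined by its first
cell. This accounts for countably many pairs. Otherwise it has a suffix of the form
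$h_n(\sigma)$. Once both heads are inside this suffix, the next move brings them to
the same cell of it. Hence $(\alpha,\beta)$ belongs to one of the countably many
sets
\[
\{\,s\,(h_n(\sigma),h_n(\sigma)) : (h_n(\sigma),h_n(\sigma))\in R_m\,\},
\]
where $n\geq0$ and $s$ is a pair of words read by a finite sequence of moves. These
sets are contained in $R_m$, and they are Borel by (a). Thus $R_m$ is Borel.

An accepting computation from any other state reaches $m$, or completes a check, or
ends inside a test. So every $R_q$ is Borel.
\end{proof}

\subsection*{End of the proof}

The next lemma replaces the computation with sums of Wadge degrees made in
\cite{f08}. It needs no determinacy assumption for non Borel sets.

\begin{lmm}\label{absorb}
Let $L\subseteq2^\om$ be analytic and not simple. Let $\varphi:2^\om\to X$ be
continuous and injective, with range $Z$. If $R\subseteq X$ satisfies
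$\varphi^{-1}(R)=L$ and $R\setminus Z$ is simple, then $R\equiv_W L$.
\end{lmm}

\begin{proof}
We have to reduce $R$ to $L$. Call a finite word $\tau$ \emph{hard} if
$L\cap\tau2^\om$ is not simple. The empty word is hard. We read $z\in X$ and denote
by $V$ the set of pairs extending the prefix read so far. We keep an output $\tau$,
initially empty, which is hard and satisfies $V\cap Z\subseteq\varphi(\tau2^\om)$.

Read at least one more letter on each tape, and go on until $V\cap Z$ is contained
in $\varphi(\tau i2^\om)$ for some bit $i$. This happens by compactness. If
$V\cap Z\neq\emptyset$ and $\tau i$ is hard, output $i$ and repeat. Otherwise
$R\cap V$ is simple. By (F2), applied in $\tau2^\om$, we can then finish with a
reduction of $R\cap V$ to $L$ taking its values in $\tau2^\om$. If this never
happens, then $z\in Z$ and the output is $\varphi^{-1}(z)$. The map so defined is a
continuous reduction.
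\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $L$ be an effective analytic set. We may assume that $L\subseteq2^\om$.

Suppose first that $L$ is not simple. Choose an effective family with $L_0=L$, and
let $S$ be the finite set associated with the automaton $\mathcal A$. Put
$\varphi(\sigma)=C_m(h_0(\sigma),h_0(\sigma))$, and let $Z$ be the range of
$\varphi$. Let $U\supseteq Z$ be the clopen set of pairs which begin like
$\varphi(\sigma)$ up to the end of the code of $c_0\#c_1\#c_2\#$ on both tapes. Then
$U\cap K\subseteq K_m$. Choose $n$ such that membership in $U$ depends only on the
prefixes of length $n$.

Take two accepting states $q_0,q_1$, with $q_0$ initial. The loops on $q_1$ are the
elements of $S$. The transitions from $q_0$ to $q_1$ are labelled by $(\la,\la)$ and
by all prefixes $(w,w')$ of elements of $X\setminus U$ with $|w|,|w'|\in\{n,n+1\}$.
By Lemma \ref{elim}(a), this transducer recognizes $R=S^\om\cup(X\setminus U)$.
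Lemmas \ref{elim}(c) and \ref{search}(a),(b) give
\[
\varphi^{-1}(R)=L,\qquad R\setminus Z=(X\setminus U)\cup O\cup(K\setminus Z).
\]
The last set is simple, so $R\equiv_W L$ by Lemma \ref{absorb}.

Suppose now that $L$ is simple. We show that one state suffices, using (F1). The
empty set and the whole space are obvious. Given $(n,\epsilon)$, consider a
deterministic letter automaton over a two letter alphabet with levels $0,\ldots,n$,
where level $i$ has the \emph{value} $\epsilon+i\bmod2$. Below level $n$ it reads
tape~1, and moves up one level at each letter $1$. While it stays at a level of
value $1$, it reads the two tapes alternately. At a level of value $0$ it never reads
tape~2, and if level $n$ has value $0$ it has no transitions. The relation accepted
from the initial state is $A(n,\epsilon)\times2^\om$. So $A(n,\epsilon)\leq_W S^\om$
for the associated set $S$.

Let $n\geq1$. To guess whether $z\in S^\om$, start with $\epsilon$ and follow the
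unique factorization given by Lemma \ref{elim}(b). At a regular remainder, guess the
value of its level. At a free remainder, guess $1$ forever. These guesses converge to
the correct answer. They change at most $n$ times, because no change can follow a
regular remainder of level $n$. Hence $S^\om\equiv_W A(n,\epsilon)$.

For a join, with $n\geq0$, use the disjoint union of the automata for $(n,0)$ and
$(n,1)$. Both $A(n,0)$ and $A(n,1)$ reduce to the resulting set $S^\om$. The types and
the set of free pairs form a clopen partition of $X$, on each piece of which $S^\om$
is in $D(n,0)$ or in $D(n,1)$. So $S^\om$ is equivalent to the join.
\end{proof}

\section{Borel ranks with one state}

It is natural to ask whether the second state can be removed from Theorem \ref{two}.
It cannot, and the loss can be measured exactly.

\begin{thrm}\label{one}
If $S$ is finite and $S^\om$ is Borel, then its rank is smaller than $\delta^1_2$.
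The supremum of these ranks is $\delta^1_2$, already over binary alphabets.
Consequently some infinitary rational relation is not Wadge equivalent to any
relation recognized with one state.
\end{thrm}

\begin{proof}
\emph{Upper bound.} Let $W$ be the recursive set of elements of $S^\star$ whose two
components are non empty. For a pair $z$ of $\om$-words, let $T(z)$ be the tree of
finite sequences of elements of $W$ whose product is a prefix of $z$. It is uniformly
recursive in $z$, and it is well-founded iff $z\notin S^\om$.

Since there is only one state, the subtree of $T(z)$ above a node is again a tree
$T(z')$. Hence the ranks of the well-founded trees $T(z)$ form an initial segment of
the ordinals. If $S^\om$ is Borel, these trees form an analytic set, so this initial
segment is countable by (F3). Therefore the set
\[
H=\{w\in\WO:\text{no tree $T(z)$ is well-founded of rank }|w|\}
\]
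is not empty. For $w\in\WO$, the statement that $T(z)$ is well-founded of rank $|w|$
is uniformly $\Delta^1_1$ in $(w,z)$. So $H$ is $\Pi^1_1$, and by (F4) it has a
$\Delta^1_2$ element $w$. Now $z\notin S^\om$ iff $T(z)$ is well-founded of rank less
than $|w|$. Thus $S^\om$ is $\Delta^1_1(w)$, and its rank is smaller than $\delta^1_2$
by (F3) and (F4).

\medskip
\emph{Lower bound.} Fix $\xi<\delta^1_2$. Choose a $\Delta^1_2$ real $w$ in which $\xi$
is recursive, and a $\Delta^1_1(w)$ set $B$ of Borel rank greater than $\xi$. There is a
map $f$, recursive in $w$, with $B=f^{-1}(\WO)$. By (F3) and (F4), the order types in
$f(B)$ are bounded by some $\eta<\delta^1_2$. Hence $\WO_{\leq\gamma}$ has rank greater
than $\xi$ for every countable $\gamma\geq\eta$.

By (F4) there is a $\Si_1$ sentence $\theta$, true in $\LL$, which holds in no level
$\LL_\zeta$ with $\zeta\leq\eta$. Let $\gamma$ be the least admissible ordinal such that
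$\LL_\gamma\models\theta$. It is countable and greater than $\eta$. Let $\Theta$ be
Kripke--Platek set theory together with the axiom ``no admissible level of the
constructible hierarchy satisfies $\theta$''. Then $\LL_\gamma\models\Theta$. Moreover:
\begin{equation}\tag{$*$}
\begin{gathered}
\text{in every model of $\Theta$, the well-founded part of the ordinals}\\
\text{has order type at most $\gamma$.}
\end{gathered}
\end{equation}
Indeed, a model whose well-founded part contains $\gamma$ computes $\LL_\gamma$ and its
satisfaction relation correctly, and so violates the last axiom.

View $\sigma\in2^\om$ as a pair $(y,z)$. Here $z$ codes a binary relation $<_z$ on
$\om$, and $y$ codes a structure with universe $\om$ together with its satisfaction
relation. The set $\mathcal C$ of $y$ which code models of $\Theta$ is $\Pi^0_2$. Write
$\mathcal C=\bigcap_nV_n$, with the $V_n$ decreasing and uniformly effectively open. Let
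$<_y$ be the ordering of the ordinals of the structure $y$.

We define an effective family of graphs. The vertices, recursively numbered, are the
pairs $(n,g)$ with $g:\{0,\ldots,n-1\}\to\om$ and the pairs $(n,a)$ with $a\in\om$.
The vertex number $0$ is $(0,\emptyset)$. Provided that $y\in V_n$, we put an edge
\begin{itemize}
\item from $(n,g)$ to $(n+1,g')$, if $g'$ extends $g$ and embeds
$(\{0,\ldots,n\},<_z)$ into $<_y$;
\item from $(n,g)$ to $(n+1,a)$, if $a$ is an ordinal of $y$;
\item from $(n,a)$ to $(n+1,b)$, if $b<_ya$.
\end{itemize}
If $y\notin\mathcal C$ there is no infinite path. Let $y\in\mathcal C$. Then $(n,a)$
starts an infinite path iff $<_y$ is ill-founded below $a$. And $(n,g)$ starts one iff
$<_y$ is ill-founded or $g$ extends to an embedding of $<_z$ into $<_y$.

By $(*)$, the ordering $<_y$, or an initial segment of it, is well-founded iff it is a
well-ordering of type at most $\gamma$. This is a Borel condition. When $<_y$ is
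well-founded, $g$ extends to an embedding iff three conditions hold: $<_z$ is a
well-ordering of type at most $\gamma$; the map $g$ is strictly increasing; and each of
the $n+1$ intervals of $<_z$ cut out by the domain of $g$ has type at most that of the
corresponding interval of $<_y$. These conditions are Borel too, since all the types
involved are at most $\gamma$. So all the sets $L_t$ are Borel.

Let $S$ be the finite set associated with the automaton $\mathcal A$ of this family. By
Lemmas \ref{search}(c) and \ref{elim}(c), $S^\om$ is Borel. If $y$ codes $\LL_\gamma$,
the section of $L_0$ at $y$ is $\WO_{\leq\gamma}$. Hence
\[
\WO_{\leq\gamma}\leq_W L_0\leq_W R_m\leq_W S^\om ,
\]
and $S^\om$ has rank greater than $\xi$.

\medskip
Finally, since $\gamma^1_2>\delta^1_2$ \cite{kms}, some effective analytic set is Borel
of rank at least $\delta^1_2$. By Theorem \ref{two} it is Wadge equivalent to an
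infinitary rational relation, and by the upper bound it is equivalent to no relation
recognized with one state.
\end{proof}

\begin{rmrk}
The proof of the upper bound applies without change to the $\om$-power $W^\om$ of a
recursive language $W$ of finite words: if $W^\om$ is Borel, its rank is smaller than
$\delta^1_2$. Finkel and Lecomte considered it plausible that $\om$-powers of one-counter
languages have Borel ranks up to $\gamma^1_2$ \cite{fl08}. This is therefore not the case.
See \cite{dfl} for recent results on these $\om$-powers.
\end{rmrk}

\begin{rmrk}
Theorem \ref{one} gives the supremum of the Borel ranks obtained with one state. We have
not determined the exact set of Wadge degrees of these relations.
\end{rmrk}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{bar} J. Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.

\bibitem{csw} M. Carl, P. Schlicht and P. Welch, Countable ranks at the first and second
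projective levels, arXiv:2207.08754.

\bibitem{ck} C. Choffrut and J. Karhum\"aki, Combinatorics of words, in \emph{Handbook of
Formal Languages}, Vol.~1, Springer, 1997.

\bibitem{dup} J. Duparc, Wadge hierarchy and Veblen hierarchy, Part I: Borel sets of finite
rank, \emph{J. Symbolic Logic} 66 (2001), 56--86.

\bibitem{dfl} J. Duparc, O. Finkel and D. Lecomte, Some complete $\om$-powers of a
one-counter language in the difference hierarchy, arXiv:2610.16473.

\bibitem{f03} O. Finkel, On the topological complexity of infinitary rational relations,
\emph{RAIRO Theor. Inform. Appl.} 37 (2003), 105--113; arXiv:0803.1841.

\bibitem{f06} O. Finkel, On the accepting power of 2-tape B\"uchi automata, in
\emph{Proc. STACS 2006}; arXiv:0712.0165.

\bibitem{f08} O. Finkel, Wadge degrees of infinitary rational relations, \emph{Math.
Comput. Sci.} 2 (2008); arXiv:0804.3266.

\bibitem{fl07} O. Finkel and D. Lecomte, There exist some $\om$-powers of any Borel rank,
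in \emph{Proc. CSL 2007}, LNCS 4646, 115--129.

\bibitem{fl08} O. Finkel and D. Lecomte, Topological complexity of $\om$-powers: extended
abstract, arXiv:0809.1812.

\bibitem{gn} F. Gire and M. Nivat, Relations rationnelles infinitaires, \emph{Calcolo} 21
(1984), 91--125.

\bibitem{kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{kms} A. S. Kechris, D. Marker and R. L. Sami, $\Pi^1_1$ Borel sets, \emph{J.
Symbolic Logic} 54 (1989), 915--920.

\bibitem{lec} D. Lecomte, $\om$-powers and descriptive set theory, \emph{J. Symbolic Logic}
70 (2005), 1210--1232.

\bibitem{mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}, North-Holland, 1980.

\bibitem{sim} P. Simonnet, \emph{Automates et th\'eorie descriptive}, Ph.D. thesis,
Universit\'e Paris 7, 1992.

\bibitem{sta} L. Staiger, $\om$-Languages, in \emph{Handbook of Formal Languages}, Vol.~3,
Springer, 1997.

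\bibitem{wad} W. W. Wadge, \emph{Reducibility and Determinateness in the Baire Space},
Ph.D. thesis, University of California, Berkeley, 1983.

\end{thebibliography}
\end{footnotesize}

\end{document}
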